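\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\C{{\mathcal C}}
\def\BK{{\mathcal{BK}}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\W{{\mathcal W}}
\def\R{{\mathcal R}}
\def\D{{\mathcal D}}
\def\T{{\mathbb T}}
\def\q{{\mathfrak q}}
\def\br{{\mathbf r}}
\def\bc{{\mathbf c}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{Relations in the birational Berenstein-Kirillov group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chmutov, Glick and Pylyavskyy proved that Bender-Knuth moves satisfy the cactus relations, and asked what other relations hold. We prove a converse to their theorem for birational Bender-Knuth moves, in every rank. On patterns of trivial weight, the cactus relations and $t_1=1$ are a complete set of defining relations. On all patterns, the moves generate a semidirect product of a Coxeter group and a truncated cactus group. Hence every birational relation follows from the cactus relations together with commutation and braid relations between conjugates of $t_1$.
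\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cactus groups}
Fix $n\geq3$. Two subintervals $I,J$ of $[1,n]$ are \emph{compatible} if they are disjoint or nested, and otherwise they \emph{cross}. For compatible intervals, let $I(J)$ be the mirror image of $J$ in $I$ if $J\subseteq I$, and let $I(J)=J$ otherwise. The \emph{cactus group} $\C_n$ of \cite{DJS,HK} has generators $\q_I$, $|I|\geq2$, and relations
\begin{equation}\label{eq:cactus}
\q_I^2=1,\qquad \q_I\q_J=\q_{I(J)}\q_{J(I)}\quad\text{for compatible }I\neq J.
\end{equation}
Call $I$ \emph{long} if $|I|\geq3$. The \emph{truncated cactus group} $\M_n\subset\C_n$ is generated by the $\q_I$ with $I$ long. The other generators are conjugate to $\q_{[1,2]}$ under $\M_n$. So $\C_n=\widetilde\W_n\M_n$, where $\widetilde\W_n$ is the normal closure of $\q_{[1,2]}$, and $\widetilde\W_n$ is generated by the $\M_n$-conjugates of $\q_{[1,2]}$.

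\subsection{The Berenstein-Kirillov group}
The Bender-Knuth moves $t_1,\dots,t_{n-1}$, acting on semistandard tableaux of all shapes, generate the \emph{Berenstein-Kirillov group} $\BK_n$ \cite{BK}. Put
$$q_i=t_1(t_2t_1)\cdots(t_i\cdots t_1),\qquad q_{[a,b]}=q_{b-1}q_{b-a}q_{b-1}.$$
The main theorem of Chmutov, Glick and Pylyavskyy \cite[Theorem 1.4]{CGP} says that $\q_I\mapsto q_I$ defines a surjection $\C_n\to\BK_n$; see also \cite{BK2,Ha}. It is not injective, because $(t_1t_2)^6=1$ in $\BK_n$. In \cite[Remark 1.9]{CGP} the authors ask where this relation comes from and whether there are others. Frieden, Pylyavskyy and Rybnikov \cite{FPR} record that the problem of presenting $\BK_n$ is still open.

We study this question for the birational moves \cite{Ki,NY}, which are also discussed in \cite[Remark 1.3]{CGP}. A \emph{pattern} is an array $z=(z_{ij})_{1\leq i\leq j\leq n}$ of nonzero complex numbers, with $j$ the row index. Patterns form a torus $\T$. Draw arrows $(i,j+1)\to(i,j)\to(i+1,j+1)$. For $j<n$, the \emph{birational Bender-Knuth move} $t_j$ changes each entry $z_p$ of row $j$ by
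\begin{equation}\label{eq:toggle}
z_p\longmapsto \frac1{z_p}\cdot\frac{\sum_{q\to p}z_q}{\sum_{p\to q}z_q^{-1}}.
\end{equation}
Let $\G_n$ be the group of birational maps generated by these involutions. Replacing $(+,\times)$ by $(\min,+)$ turns \eqref{eq:toggle} into the usual move on Gelfand-Tsetlin patterns, so $\G_n$ surjects onto $\BK_n$.

The \emph{weight} of $z$ is given by $\mu_j=\prod_iz_{ij}/\prod_iz_{i,j-1}$. The move $t_j$ exchanges $\mu_j$ and $\mu_{j+1}$. We call the weight \emph{trivial} if all $\mu_j$ equal $1$. This is the analogue of a tableau in which all letters occur equally often.

\subsection{The main results}
We start by lifting the theorem of \cite{CGP}.

\begin{thm}\label{thm:lift}
The assignment $\q_I\mapsto q_I$ defines a surjection $\C_n\to\G_n$.
\end{thm}

This follows quickly from the matrix description of birational evacuation, which goes back to Noumi and Yamada \cite{NY}. Our main results are the next two theorems, which describe the kernel. Let $\W_n\subset\G_n$ be the normal closure of $t_1$.

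\begin{thm}\label{thm:trivial}
An element of $\C_n$ acts as the identity on patterns of trivial weight if and only if it lies in $\widetilde\W_n$. Moreover, $\M_n$ embeds in $\G_n$, and $\G_n=\W_n\rtimes\M_n$.
\end{thm}

By \cite[Theorem 1.8]{CGP}, this means that on patterns of trivial weight the birational moves have the defining relations
$$t_1=1,\quad t_i^2=1,\quad (t_it_j)^2=1\ \ (|i-j|>1),\quad (t_iq_{[j,k]})^2=1\ \ (i+1<j<k).$$

\begin{thm}\label{thm:coxeter}
The group $\W_n$ is a Coxeter group, with Coxeter generators $\gamma t_1\gamma^{-1}$, $\gamma\in\M_n$. Two of these conjugates are equal in $\G_n$ only if they are equal in $\C_n$. The product of two distinct ones has order $2$, $3$ or $\infty$.
\end{thm}

The orders are read off from a generalized Cartan matrix whose entries are differences of pole orders; see Section \ref{sec:reflections}.

\begin{cor}\label{cor:kernel}
The kernel of $\C_n\to\G_n$ is normally generated by elements of the form $(\q_{[1,2]}\,\gamma\,\q_{[1,2]}\,\gamma^{-1})^m$ with $\gamma\in\M_n$ and $m\in\{2,3\}$.
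\end{cor}

The relation $(t_1t_2)^6=1$ is the case $\gamma=\q_{[1,3]}$, $m=3$. It is thus a Coxeter relation, and at the birational level no other kind of relation is needed.

\begin{rmk}
We do not classify the $\gamma$ for which the order is finite, so we do not decide whether $\G_n$ is finitely presented. Also, while every relation of $\G_n$ holds on tableaux, our completeness statements concern $\G_n$ only. We make no claim that $\G_n\to\BK_n$ is injective.
\end{rmk}

\begin{rmk}
Several ideas are borrowed. The induction in Lemma \ref{lem:tits} follows Tits' proof that the geometric representation of a Coxeter group is faithful; compare \cite{DJS}. Controlling birational involutions through divisor classes is classical, see for example \cite{CO}. The potential in Section \ref{sec:coxeter} is that of Givental and Berenstein-Kazhdan \cite{BKa}, and the valuations used there come from toric models as in \cite{GHK}. The main new ingredient is Proposition \ref{prop:cross}.
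\end{rmk}

\section{Background}

\subsection{Corner minors}
Let $B$ be the variety of invertible lower triangular $n\times n$ matrices, and let $N\subset B$ consist of the unitriangular ones. For $I=[a,b]$ write $x_I$ for the diagonal block of $x$ indexed by $I$. The \emph{corner minor} $\Delta_{I,i}$ uses the last $i$ rows and the first $i$ columns of $x_I$. Thus $\Delta_{I,1}=x_{ba}$. We put $\Delta_{I,0}=1$, and $\Delta_{I,i}=0$ for $i>|I|$. For $I^\circ=[a+1,b-1]$ and $1\leq i<|I|$, the Desnanot-Jacobi identity reads
\begin{equation}\label{eq:DJ}
\Delta_{[a,b-1],i}\,\Delta_{[a+1,b],i}=\Delta_{I,i}\,\Delta_{I^\circ,i}+\Delta_{I,i+1}\,\Delta_{I^\circ,i-1}.
\end{equation}

The minor $\Delta_{[1,j],i}$ involves only the $x_{rs}$ with $r\leq j$ and $s\leq i$. It has degree one in $x_{ji}$, with coefficient $\Delta_{[1,j-1],i-1}$. So the formula
$$\Delta_{[1,j],i}(x)=(z_{1j}\cdots z_{ij})^{-1}$$
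identifies $\T$ with an open subset of $B$. Since $x_{jj}=\mu_j^{-1}$, the patterns of trivial weight form an open subset of $N$.

Let $U$ denote the group of upper unitriangular matrices of a given size. By Gaussian elimination, a square matrix with nonzero corner minors is uniquely $u\,d\,u'$, with $u,u'\in U$ and $d$ antidiagonal. The factors depend regularly on the matrix. Hence $U\times U$ acts simply transitively on the matrices with prescribed nonzero corner minors.

\subsection{Toeplitz matrices}
Let $x=(h_{r-s})\in N$ be a Toeplitz matrix, so $h_0=1$. By the Jacobi-Trudi formula, for $|I|=k$ the minor $\Delta_{I,i}(x)$ is the rectangular Schur function $s_{((k-i)^i)}$, written as a polynomial in the $h_j$. We call $x$ \emph{regular} if all its corner minors $\Delta_{I,i}$, $i\leq|I|$, are nonzero.

\begin{lem}\label{lem:irr}
For $1\leq i<|I|$, the minor $\Delta_{I,i}$ is irreducible on $B$, on $N$, and on the space of Toeplitz matrices. On $B$ and on $N$ these minors are pairwise nonassociate.
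\end{lem}

\begin{proof}
The minor has degree one in $x_{ba}$, with coefficient $\pm\Delta_{I^\circ,i-1}$. This coefficient is a unit or, by induction, irreducible. If $\Delta_{I,i}$ were reducible, the coefficient would be irreducible and would divide it. By \eqref{eq:DJ} it would then divide $\Delta_{[a,b-1],i-1}$ or $\Delta_{[a+1,b],i-1}$. This is impossible, since both are irreducible and involve a variable absent from $x_{I^\circ}$. For the last claim, the variables occurring in $\Delta_{I,i}$ determine $I$, and different $i$ give different Schur functions.
\end{proof}

The same coefficient shows that a regular Toeplitz matrix extends to a regular one of any larger size. Also, if $\lambda$ is not a rectangle and $s_\lambda$ is irreducible in $\mathbb C[h_1,\dots,h_{n-1}]$, then a general Toeplitz matrix with $s_\lambda=0$ is regular.

\section{Cactus relations for birational moves}

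\subsection{The operators $Q_I$}
Let $\dagger$ be reflection of a matrix in its antidiagonal. It reverses products and preserves $U$ and all corner minors. Let $B_I\subset B$ be the open set where the corner minors of $x_I$ are nonzero. For $x\in B_I$ there are unique $g,g'\in U$ with $x_I^\dagger=g\,x_I\,g'$. Extend $g,g'$ by the identity outside $I$ and put
$$Q_I(x)=g\,x\,g'.$$
This matrix again lies in $B_I$. For compatible $I,J$ we have
\begin{equation}\label{eq:minors}
\Delta_{J,i}\circ Q_I=\Delta_{I(J),i}.
\end{equation}
By the uniqueness of $g$ and $g'$, the map $Q_I$ is an involution of $B_I$ and commutes with $x\mapsto x^{-1}$. It preserves $N\cap B_I$ and fixes every Toeplitz matrix in $B_I$. If $|I|=2$, it fixes every point of $N\cap B_I$.

\subsection{Proof of Theorem \ref{thm:lift}}
If $I$ and $J$ are disjoint, then $Q_I$ does not change $x_J$, and the matrices $g,g'$ for $I$ commute with those for $J$. So $Q_I$ and $Q_J$ commute. If $J\subset I$, then $Q_IQ_JQ_I(x)$ and $Q_{I(J)}(x)$ have the same $I$-block. Both arise from $x$ by the action of $U\times U$ in the positions $I$, so they are equal. Thus the $Q_I$ satisfy \eqref{eq:cactus}.

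Put $D_{ij}=(z_{1j}\cdots z_{ij})^{-1}$, with $D_{0j}=1$ and $D_{j,j-1}=0$. Multiplying \eqref{eq:toggle} along row $j$ shows that $t_j$ replaces $D_{ij}$ by
$$(D_{i,j+1}D_{i,j-1}+D_{i+1,j+1}D_{i-1,j-1})/D_{ij}.$$
This is the rule \eqref{eq:DJ}. So if rows $1,\dots,j$ record the minors of the blocks $[1,1],\dots,[1,j]$, then after applying $t_{j-1}\cdots t_1$ they record those of $[2,2],\dots,[2,j],[1,j]$. Iterating, row $m\leq j$ of $q_{j-1}(x)$ records the block $[j-m+1,j]$. By \eqref{eq:minors}, $q_{j-1}=Q_{[1,j]}$, and then $q_I=Q_I$ for all $I$ by \eqref{eq:cactus}. Finally, the $q_i$ generate $\G_n$ because $q_i=q_{i-1}t_i\cdots t_1$. \qed

\section{Patterns of trivial weight}

In this section we work on $N$, and $I$ and $J$ are long intervals.

\subsection{Pole orders}
Let $R_k\subset N$ be the hypersurface $x_{k+1,k}=0$. By Lemma \ref{lem:irr}, some Toeplitz matrix with $h_1=0$ lies in $B_I$ for every long $I$. It lies on each $R_k$, and each $Q_I$ fixes it and is a local isomorphism there. Hence the strict transforms of the $R_k$ under $\M_n$ are irreducible hypersurfaces through this point. Denote the set of them by $\R$. Each $R\in\R$ has the following properties, since the $R_k$ do and the $Q_I$ preserve them:
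\begin{itemize}
\item $R$ meets every $B_I$;
\item $R$ contains no regular Toeplitz matrix;
\item $R$ is invariant under $x\mapsto x^{-1}$.
\end{itemize}

Let $F_R$ be an irreducible equation of $R$. Define $p_I(R)\in\mathbb Z$ as the order of the pole of $F_R\circ Q_I$ along $\Delta_{I,1}=0$, a zero counting negatively. Extend $p_I$ additively to formal sums of elements of $\R$.

\begin{lem}\label{lem:p}
We have $p_I(Q_IR)=-p_I(R)$. If $I\neq J$ are compatible, then $p_I(Q_JR)=p_{J(I)}(R)$.
\end{lem}

\begin{proof}
Since $Q_J$ is an automorphism of $N\cap B_J$, we have $F_{Q_JR}=(F_R\circ Q_J)D$, where $D$ is a Laurent monomial in the $\Delta_{J,i}$. The exponent of $\Delta_{J,1}$ in $D$ is $p_J(R)$. Composing with $Q_J$ gives the first claim. Composing with $Q_I$ gives
$$F_{Q_JR}\circ Q_I=\bigl((F_R\circ Q_{J(I)})\circ Q_{I(J)}\bigr)\,(D\circ Q_I).$$
By \eqref{eq:minors} and Lemma \ref{lem:irr}, the last factor has order $0$ along $\Delta_{I,1}=0$. For the same reasons $Q_{I(J)}$ is a local isomorphism at a general point of this hypersurface, and maps it to $\Delta_{J(I),1}=0$.
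\end{proof}

\subsection{Curves}
A \emph{curve} is a unitriangular matrix $x(\tau)$ of Laurent polynomials in $\tau$. We say that it \emph{ends at $I$} as $\tau\to\infty$ if
\begin{enumerate}
\item[(E1)] $x_I(\tau)$ has a limit, at which $\Delta_{I,i}\neq0$ for $2\leq i\leq|I|$, and $\tau\Delta_{I,1}(x(\tau))$ has a finite nonzero limit;
\item[(E2)] $Q_I(x(\tau))$ is bounded.
\end{enumerate}
Ending at $I$ as $\tau\to0$ is defined by replacing $\tau$ with $1/\tau$. The denominator of $\Delta_{I,1}^{p_I(R)}(F_R\circ Q_I)$ involves only the $\Delta_{I,i}$ with $i\geq2$. Evaluating this function at $Q_I(x(\tau))$, we see that a curve ending at $I$ satisfies
\begin{equation}\label{eq:growth}
F_R(x(\tau))=O\bigl(\tau^{p_I(R)}\bigr)\qquad(\tau\to\infty).
\end{equation}

\begin{lem}\label{lem:end}
Let $I=[1,b]$, and let $x(\tau)$ satisfy \textup{(E1)}. Suppose that for some constant $\theta$ the following hold as $\tau\to\infty$:
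\begin{enumerate}
\item[(a)] $x_{rs}-\theta\tau\,x_{r1}x_{bs}$ is bounded for all $r>b$ and all $s$;
\item[(b)] $x_{b-1,1}-\sigma x_{b2}\to0$, where $\sigma=1-\theta\tau\,x_{b1}$.
\end{enumerate}
Then the curve ends at $I$.
\end{lem}

\begin{proof}
Let $X=x_I$, with first column $\bc$ and last row $\br$, and let $Y$ be the part of $x$ below $X$. The map $Q_I$ replaces $X$ by $X^\dagger=gXg'$ and $Y$ by $Yg'$. We must bound $Yg'$.

Since $\Delta_{I,2}$ has a nonzero limit, so do $x_{b-1,1}$, $x_{b2}$ and $\sigma$. The matrices
$$P=1-\theta\tau\,e_1\br,\qquad P'=1-\theta\tau\,\bc\,e_b^T$$
are upper triangular, with diagonals $(\sigma,1,\dots,1)$ and $(1,\dots,1,\sigma)$. They satisfy $XP=P'X$. By (a), $YP$ is bounded, so it suffices to bound $G'=P^{-1}g'$. Put $G=gP'$. Then $(G,G')$ is the only pair of upper triangular matrices with diagonals $(1,\dots,1,\sigma)$ and $(\sigma^{-1},1,\dots,1)$ such that $X^\dagger=GXG'$. We construct a bounded pair with these properties.

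By (E1) and block Gaussian elimination, $X=uDu'$ with $u,u'\in U$ bounded. Here $D$ has the same lower left $2\times2$ corner $Z$ as $X$, and its other nonzero entries are on the antidiagonal. Put $\xi=(\sigma x_{b2}-x_{b-1,1})/x_{b1}$, which is bounded by (b). Then
$$Z^\dagger=\begin{pmatrix}1&\xi\\0&\sigma\end{pmatrix}Z\begin{pmatrix}\sigma^{-1}&-\xi/\sigma\\0&1\end{pmatrix},$$
as one checks on the first column, the last row and the determinant. Hence $D^\dagger=HDH'$, where $H$ and $H'$ are these two bounded matrices extended by the identity. The pair $G=u'^\dagger Hu^{-1}$, $G'=u'^{-1}H'u^\dagger$ is as required.
\end{proof}

\begin{lem}\label{lem:base}
If $I$ crosses $[k,k+1]$, then $p_I(R_k)>0$. Otherwise $p_I(R_k)=0$.
\end{lem}

\begin{proof}
The second claim follows from \eqref{eq:minors}. For the first, using $\dagger$ and passing to a block, we may assume $I=[1,b]$ and $k=b=n-1$. Let $x_{b1}=1/\tau$, and let the other entries of $x_I$ below the diagonal be general constants. Define $\theta\neq0$ by $x_{b-1,1}=(1-\theta)x_{b2}$. Put $x_{n1}=1$ and $x_{ns}=\theta\tau x_{bs}$ for $2\leq s\leq b$. This curve ends at $I$ by Lemma \ref{lem:end}. As $x_{nb}=\theta\tau$, the claim follows from \eqref{eq:growth}.
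\end{proof}

\subsection{Crossing intervals}

\begin{lem}\label{lem:family}
Let $I=[1,b]$ and $J=[c,m]$ be long, with $2\leq c\leq b<m$. There is an irreducible family of curves of $m\times m$ matrices with the following properties.
\begin{enumerate}
\item A general member ends at $I$ as $\tau\to\infty$, and either it or its inverse ends at $J$ as $\tau\to0$.
\item For some member, $x(1)$ is a regular Toeplitz matrix.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: $c<b$.} Take a unitriangular matrix $x^0$ and constants $\theta_\pm$ with $\kappa=\theta_+\theta_-x^0_{bc}x^0_{m1}\neq0$, subject to
\begin{equation}\label{eq:fam1}
x^0_{b1}=x^0_{mc}=0,\quad x^0_{b-1,1}=(1-\kappa)x^0_{b2},\quad x^0_{m,c+1}=(1-\kappa)x^0_{m-1,c}.
\end{equation}
Writing $[\,\cdot\,]$ for an indicator, define
\begin{equation}\label{eq:curve1}
x_{rs}(\tau)=x^0_{rs}+[r>b]\,\theta_+\tau\,x^0_{r1}x^0_{bs}+[s<c]\,\theta_-\tau^{-1}x^0_{rc}x^0_{ms}.
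\end{equation}
We may use $\kappa$ as a parameter in place of $\theta_+$. Then \eqref{eq:fam1} expresses four entries through the remaining parameters. So the family is irreducible, and for a general member $x^0_I$ is a general block with $x^0_{b1}=0$. Since $\theta_+\tau x_{b1}=\kappa$, condition (E1) holds. The first column and the $b$th row of $x$ differ from those of $x^0$ by $O(1/\tau)$, so Lemma \ref{lem:end} applies with $\theta=\theta_+$ and $\sigma=1-\kappa$. The construction is symmetric under $\dagger$ combined with $\tau\mapsto1/\tau$. This proves (1).

For (2), put $w=b-c$, so that $1\leq w\leq m-3$. The Schur function
$$s_{(m-2,w)}=h_{m-2}h_w-h_{m-1}h_{w-1}$$
is irreducible and not rectangular. Let $(h_{r-s})$ be a general point of its zero set, which is regular. Set
$$\theta_-=\frac{h_{b-1}}{h_wh_{m-1}},\qquad\theta_+=\frac{h_{m-c}}{h_wh_{m-1}},\qquad\kappa=\frac{h_{b-1}h_{m-c}}{h_wh_{m-1}}.$$
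Here $\kappa\neq1$, because the quadratic $h_{b-1}h_{m-c}-h_wh_{m-1}$ is not a multiple of $s_{(m-2,w)}$.

We now solve $x(1)=(h_{r-s})$ for $x^0$. Put $x^0_{b1}=x^0_{mc}=0$, $x^0_{bc}=h_w$ and $x^0_{m1}=h_{m-1}$. Then \eqref{eq:curve1} holds in these four positions. For every other row $r$ it is a linear system in $(x^0_{r1},x^0_{rc})$ with determinant $1$ or $1-\kappa$. The same is true for $(x^0_{bs},x^0_{ms})$ in every other column $s$. The remaining entries are then determined, and $x^0$ is unitriangular. We find
$$x^0_{b-1,1}=h_{b-2}-\frac{h_{b-1}h_{w-1}}{h_w},\qquad(1-\kappa)x^0_{b2}=h_{b-2}-\frac{h_{b-1}h_{m-2}}{h_{m-1}}.$$
These are equal because $s_{(m-2,w)}=0$. The last equation of \eqref{eq:fam1} follows by symmetry.

\emph{Case 2: $c=b$.} Use blocks of sizes $b-1$, $1$ and $m-b$, of which the outer two are at least $2$:
$$x=\begin{pmatrix}A&0&0\\ \br&1&0\\ Y&\bc&C\end{pmatrix},\qquad
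\bar x:=x^{-1}=\begin{pmatrix}A^{-1}&0&0\\ -\br A^{-1}&1&0\\ C^{-1}(\bc\br-Y)A^{-1}&-C^{-1}\bc&C^{-1}\end{pmatrix}.$$
Let $\phi$ and $\phi'$ be the last and the next to last row of $C^{-1}$. Take a matrix $x^0$ with blocks $A,C,\br^0,\bc^0,Y^0$, and put $y=Y^0e_1$ and $\psi=\phi Y^0$. Take constants $\theta_\pm$ with $\kappa=\theta_+\theta_-\phi y\neq0,1$. We impose
\begin{equation}\label{eq:fam2}
x^0_{b1}=\bar x^0_{mb}=0,\quad x^0_{b-1,1}=(1-\kappa)x^0_{b2},\quad\bar x^0_{m-1,b}=(1-\kappa)\bar x^0_{m,b+1}.
\end{equation}
The first two equations say that $\br^0_1=0$ and $\phi\bc^0=0$. The curve has $A$ and $C$ constant, and
$$\br=\br^0+\theta_-\tau^{-1}\psi,\qquad\bc=\bc^0+\theta_+\tau y,\qquad Y=Y^0+\theta_+\tau\,y\br^0.$$
Use $x^0_I$, $\bar x^0_J$, $Y^0$, $\theta_-$ and $\kappa$ as parameters. As before, the family is irreducible, and each of $x^0_I$ and $\bar x^0_J$ is in general a general block with zero corner entry. Lemma \ref{lem:end} applies as $\tau\to\infty$, with $\theta=\theta_+$ and $\sigma=1-\kappa$.

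For the other end we compute
$$\bar x_{mb}=-\theta_+\tau\,\phi y,\qquad\phi(\bc\br-Y)=-(1-\kappa)\psi.$$
For $s<b$, the polar part of $\bar x_{rs}$ at $\tau=0$ is therefore
$$-\theta_-\tau^{-1}\,\bar x^0_{rb}\,(\psi A^{-1})_s=\theta\tau^{-1}\,\bar x^0_{rb}\,\bar x_{ms},\qquad\text{where }\theta=\frac{\theta_-}{1-\kappa}.$$
Also $1-\theta\tau^{-1}\bar x_{mb}=(1-\kappa)^{-1}$. By the last equation of \eqref{eq:fam2}, Lemma \ref{lem:end} applies to $\bar x(1/\tau)^\dagger$. So $\bar x$ ends at $J$ as $\tau\to0$, which proves (1).

For (2), let $A,C,\br,\bc,Y$ now be the blocks of a Toeplitz matrix. By the Pieri rule,
$$\phi Ye_2=\pm s_{(b-1,1^{m-b-1})}.$$
This Schur function is not rectangular. It is irreducible, being linear in $h_{m-2}$ with coefficient $\pm1$. Take a general point of its zero set, which is regular. Put
$$y=Ye_1,\qquad\theta_-=\br_1/\phi y,\qquad\theta_+=\phi\bc/\phi y,\qquad\kappa=\theta_+\br_1.$$
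Up to sign, $\br_1$ and $\phi\bc$ are corner minors not involving the free variable $h_{m-1}$, while $\phi y$ involves it. So $\phi y\neq0$ and $\kappa\neq0,1$. Put
$$\bc^0=\bc-\theta_+y,\qquad\br^0=\frac{\br-\theta_-\phi Y}{1-\kappa},\qquad Y^0=Y-\theta_+y\br^0.$$
Then $x(1)$ is our Toeplitz matrix, and the first two equations of \eqref{eq:fam2} hold. Since $x(1)$ and its inverse are Toeplitz, the other two reduce to $\phi Ye_2=0$ and $\phi_1\br_1+\phi'y=0$. For the same reason $\phi_1\br_1+\phi'y=\phi Ye_2$, so both hold.
\end{proof}

\begin{prop}\label{prop:cross}
If $I$ and $J$ cross, then $p_I(R)+p_J(R)\geq0$ for all $R\in\R$.
\end{prop}

\begin{proof}
Assume that $I$ begins to the left of $J$, and apply Lemma \ref{lem:family} in the block $K=I\cup J$. Extend the matrix in (2) to a regular $n\times n$ Toeplitz matrix. The polynomial $F_R$ is nonzero there. Now replace its $K$-block by $x(1)$ for a general member of the family, and call the result $\hat x$. As the family is irreducible, $F_R(\hat x)\neq0$ and $\hat x\in B_K$.

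The Laurent polynomials $\Delta_{K,i}(x(\tau))$ are unchanged by $Q_I$ and by $Q_J$. So they are bounded at both ends, and hence constant. Thus $x(\tau)=u(\tau)x(1)u'(\tau)$, where $u,u'\in U$ have Laurent polynomial entries. Extend $u,u'$ by the identity and put $\hat x(\tau)=u(\tau)\,\hat x\,u'(\tau)$.

A point of the $U\times U$-orbit of $\hat x$ is a polynomial function of its $K$-block. The curve $\hat x(\tau)$ and its images under $Q_I$ and $Q_J$ lie in this orbit, so $\hat x(\tau)$ also has property (1). By \eqref{eq:growth} and the invariance of $R$ under inversion, all exponents of the Laurent polynomial $F_R(\hat x(\tau))$ are at most $p_I(R)$ and at least $-p_J(R)$. This polynomial is nonzero at $\tau=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trivial}}
Let $\M^+$ be generated by the $\q_I$ with $I$ long and \emph{proper}, that is, $I\neq[1,n]$. By \eqref{eq:cactus}, $\M_n=\M^+\cup\M^+\q_{[1,n]}$.

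\begin{lem}\label{lem:tits}
Let $\M^+$ act on a set $\Omega$, and let $\Omega_0\subset\Omega$ meet every orbit. Let $\omega\mapsto E_\omega$ be an equivariant map to sums of elements of $\R$. Suppose that $p_I(E_\omega)>0$ whenever $I$ is proper, $\omega\in\Omega_0$ and $\q_I\omega\notin\Omega_0$. Then for every $\omega\notin\Omega_0$ there is a $J$ with $p_J(E_\omega)<0$.
\end{lem}

\begin{proof}
Let $\ell(\omega)$ be the least number of generators needed to move $\omega$ into $\Omega_0$. We show by induction on $\ell(\omega)$ that
$$\ell(\q_I\omega)>\ell(\omega)\quad\Longrightarrow\quad p_I(E_\omega)>0.$$
For $\ell(\omega)=0$ this is the hypothesis. Otherwise write $\omega=\q_J\omega'$ with $\ell(\omega')=\ell(\omega)-1$. By induction and Lemma \ref{lem:p} we have $p_J(E_\omega)<0$, which is also the assertion of the lemma.

Suppose $\ell(\q_I\omega)>\ell(\omega)$, so that $I\neq J$. If $I$ crosses $J$, then $p_I(E_\omega)>0$ by Proposition \ref{prop:cross}. If not, then $\q_I\omega=\q_{I(J)}\q_{J(I)}\omega'$, so $\ell(\q_{J(I)}\omega')>\ell(\omega')$. By Lemma \ref{lem:p} and induction, $p_I(E_\omega)=p_{J(I)}(E_{\omega'})>0$.
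\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trivial}]
Let $E=R_1+\dots+R_{n-1}$. It is fixed by $Q_{[1,n]}$, and $p_I(E)>0$ for all proper $I$ by Lemma \ref{lem:base}. Apply Lemma \ref{lem:tits} with $\Omega=\M_n$, $\Omega_0=\{1,\q_{[1,n]}\}$ and $E_\gamma=\gamma E$. It shows that only the elements of $\Omega_0$ fix $E$. Since $Q_{[1,n]}=\dagger$ is not the identity on $N$, the group $\M_n$ acts faithfully on $N$. The group $\widetilde\W_n$ acts trivially on $N$, and $\C_n=\widetilde\W_n\M_n$. All the claims follow.
\end{proof}

We shall also need to know when two transforms of the $R_k$ coincide. Consider pairs $(\gamma,k)$ with $\gamma\in\M_n$ and $1\leq k<n$. Take the equivalence relation generated by $(\gamma\q_I,k)\sim(\gamma,l)$, where $I$ is compatible with $[k,k+1]$ and $I([k,k+1])=[l,l+1]$.

\begin{cor}\label{cor:roots}
The map $(\gamma,k)\mapsto\gamma R_k$ is a bijection from the set of equivalence classes to $\R$.
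\end{cor}

\begin{proof}
The map is well defined by \eqref{eq:minors}. Apply Lemma \ref{lem:tits} to the set of classes, with $\Omega_0$ consisting of the classes of the pairs $(1,l)$. Since all $p_J(R_k)\geq0$, only the class of $(1,k)$ maps to $R_k$. Injectivity follows by equivariance.
\end{proof}

\section{The Coxeter subgroup}\label{sec:coxeter}

\subsection{Divisors}
We return to arbitrary weights. The moves \eqref{eq:toggle} preserve the potential
$$\Phi=\sum_{p\to q}z_p/z_q,$$
and they preserve the form $\eta=\bigwedge dz_p/z_p$ up to sign. The arrows are edges of a square grid. Its $4$-cycles are the \emph{diamonds} $a\to c\to b$, $a\to c'\to b$.

\begin{lem}\label{lem:diamond}
The sum of the terms of $\Phi$ over a nonempty set $S$ of arrows is a monomial or is irreducible in $\mathbb C[\T]$, unless $S$ is a diamond. For a diamond it equals $(z_c+z_{c'})(z_az_b+z_cz_{c'})/(z_bz_cz_{c'})$.
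\end{lem}

\begin{proof}
The exponents $e_p-e_q$ all have length $\sqrt2$, so they are vertices of their convex hull. Any other lattice point of the hull is shorter and has coordinate sum zero, so it is $0$. But $0$ is not in the hull, since $j-2i$ drops by one along every arrow.

Suppose the sum is $fg$, with neither factor a monomial. An exponent of $f$ plus an exponent of $g$ is a lattice point of the hull, hence a vertex, and a vertex has only one such decomposition. So two exponents of $f$ and two of $g$ give four linearly dependent arrows, which must form a diamond. Distinct diamonds share at most one arrow. Hence $f$ and $g$ are binomials and $S$ is a diamond.
\end{proof}

The group $\G_n$ acts on valuations of $\mathbb C(\T)$ by $(g\nu)(f)=\nu(f\circ g)$. We identify a prime divisor with its valuation. Let $\D_0$ be the union of the orbits of the prime divisors of $\T$. Along each $\nu\in\D_0$ the function $\Phi$ is regular, while $\eta$, the weights and the entries of row $n$ have order zero.

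Let $L$ be the lattice of integer arrays $v$ with zero row sums and with row $n$ equal to zero. Put
$$L_1=\{v\in L\setminus\{0\}:\ v_p-v_q\geq-1\text{ for all }p\to q\}.$$
Every position lies on a directed path which starts and ends in row $n$ and visits no row of smaller index than its own. Hence $L_1$ is finite, and every nonzero $v\in L$ has an arrow with $v_p<v_q$. Grade $\mathbb C[\T]$ by $\deg z_p=v_p$, and let $\Phi_v$ be the lowest component of $\Phi$.

\begin{lem}\label{lem:val}
Only finitely many elements of $\D_0$ are not prime divisors of $\T$. The move $t_1$ fixes all of them except at most two.
\end{lem}

\begin{proof}
We use the following standard fact \cite[Section 5]{JM}. Let $\nu$ be a divisorial valuation over a smooth variety, and let $y_1,\dots,y_r$ be regular parameters at the generic point of its center. Then the log discrepancy satisfies $A(\nu)\geq\sum\nu(y_i)$, with equality only if $\nu$ is monomial in the $y_i$.

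Let $\nu\in\D_0$ and $v=(\nu(z_p))\in L$. If $v=0$, then $\nu$ has a center on $\T$ and $A(\nu)=1$, so $\nu$ is a prime divisor of $\T$. Otherwise choose monomial coordinates $(u,w)$ with $\nu(u)=d>0$ and all $\nu(w_i)=0$. Adjoin the divisor $u=0$ to $\T$. Since $\eta$ has a simple pole along it, $A(\nu)=d+1$. In particular $\nu$ is not this divisor. By the fact above, its center is $\{u=f(w)=0\}$ with $f$ irreducible, and $\nu$ is monomial in $u,f$ with $\nu(f)=1$. Thus, if $F$ has components $F_j$ of degree $j$,
$$\nu(F)=\min_j\,(j+\ord_fF_j).$$
So $\nu$ is determined by $v$ and $f$. The component $\Phi_v$ has negative degree, and it is squarefree by Lemma \ref{lem:diamond}. Hence $\nu(\Phi)\geq0$ forces $v\in L_1$ and $f\mid\Phi_v$. This proves finiteness.

The move $t_1$ is the monomial map $z_{11}\mapsto z_{12}z_{22}/z_{11}$. It fixes $v$ and $\Phi_v$. If it moves $\nu$, it therefore moves $f$, and $\Phi_v$ is the sum over the diamond containing $(1,1)$. All other arrows then have $v_p\geq v_q$, so $v$ vanishes on rows $3,\dots,n$. It follows that $v=e_{22}-e_{12}$, and there are two choices for $f$.
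\end{proof}

Let $\D$ consist of $\D_0$ and the monomial valuations $\nu_v$ for $v\in L_1$, where $\nu_v(F)$ is the lowest degree occurring in $F$. The $\nu_v$ are not in $\D_0$, since $\eta$ has a pole along them. A move \eqref{eq:toggle} sends monomial valuations to monomial valuations, and it preserves the conditions $v\in L$ and $\nu_v(\Phi)=-1$. So $\G_n$ acts on $\D$.

Let $\Div$ be the free abelian group on $\D$. By Lemma \ref{lem:val}, every nonzero rational function has a divisor in $\Div$. Let $\Cl$ be the quotient by these principal divisors, and write $\sim$ for equality in $\Cl$.

Put $B^\circ=B_{[1,n]}$. Its coordinate ring is factorial. Its units are constants times Laurent monomials in the weights and the entries of row $n$. Every prime divisor of $B^\circ$ lies in $\D_0$: those outside $\T$ are $\Delta_{[1,j],i}=0$ with $j<n$, and $Q_{[1,n]}$ moves them into $\T$. Call the other elements of $\D$ \emph{exterior}. The exterior elements generate $\Cl$, and so do the elements outside $\T$.

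\begin{lem}\label{lem:faithful}
If $g\in\G_n$ fixes the weights and acts trivially on $\Cl$, then $g=1$.
\end{lem}

\begin{proof}
Let $\nu\in\D_0$ lie outside $\T$, and let $f$ have divisor $g\nu-\nu$. Then $f$ is a Laurent polynomial, and $\nu_v(f)=0$ for all $v\in L_1$. The set $L_1$ contains the arrays $\pm(e_{ij}-e_{i+1,j})$, $j<n$, which span $L$. So $f$ is a Laurent polynomial in the weights and row $n$. Hence $\nu(f)\geq0$, which forces $g\nu=\nu$.

It follows that $u_p=(z_p\circ g)/z_p$ has order zero along all of $\D_0$. So $u_p$ is a unit on $B^\circ$, it is fixed by $g$, and $z_p\circ g^k=u_p^kz_p$. On the orbit of a positive real pattern, $\Phi$ and row $n$ are constant, so $z_p$ is bounded away from $0$ and $\infty$. Thus $u_p=1$.
\end{proof}

\subsection{Reflections}\label{sec:reflections}
Let $H\subset B^\circ$ be the divisor $x_{21}=0$, and put $H'=t_1H$ and $\rho=H-H'$. Since
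\begin{equation}\label{eq:t1}
x_{32}\circ t_1=x_{32}+x_{31}(x_{11}-x_{22})/x_{21},
\end{equation}
the valuation $H'$ is exterior. So $H$ and $H'$ are the two exceptions in Lemma \ref{lem:val}.

For $X\in\Div$, let $F_X$ be a rational function whose divisor agrees with $X$ on $B^\circ$. Let $p(X)$ be the coefficient of $H'$ in $X-\operatorname{div}F_X$. This defines a linear functional on $\Cl$. We have $p(H)=-1$ and $p(H')=1$, and $p$ vanishes on the other exterior elements. For any other prime divisor $X$ of $B^\circ$, $p(X)$ is the order of the pole of $F_X\circ t_1$ along $H$. In each of these cases we see that
\begin{equation}\label{eq:F}
F_{t_1X}=(F_X\circ t_1)\,x_{21}^{p(X)}\ \text{ up to a unit},\qquad p(t_1X)=-p(X).
\end{equation}
By Lemma \ref{lem:val}, the class of $t_1X-X$ is a multiple of $\rho$. As $p(\rho)=-2$, we get
\begin{equation}\label{eq:refl}
t_1X\sim X+p(X)\rho.
\end{equation}

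Next we restrict divisors to $N$. Let $\Div'$ be spanned by all elements of $\D$ except the prime divisors of $B^\circ$ containing $N\cap B^\circ$. This subgroup is $\G_n$-invariant. For $X\in\Div'$ put
$$\mult(X)=\sum_{R\in\R}\ord_R(F_X|_N)\,[R]\in\mathbb Z\R.$$
For a single element of $\D$ the coefficients are nonnegative, and for an exterior one they are zero. The map $\mult$ is $\M_n$-equivariant, because every $R\in\R$ meets $B_I$ for long $I$. Since $t_1$ is the identity on $N$, \eqref{eq:F} gives
\begin{equation}\label{eq:mult}
\mult(t_1X)=\mult(X)+p(X)[R_1],\qquad\mult(\rho)=[R_1].
\end{equation}

For $R=\gamma R_k\in\R$, define
$$s_R=\gamma\,\q_{[k,k+1]}\gamma^{-1}\in\C_n,\qquad H_R=\gamma\{x_{k+1,k}=0\}\in\D,\qquad\rho_R=H_R-s_RH_R.$$
These depend only on $R$, by Corollary \ref{cor:roots}, \eqref{eq:cactus} and \eqref{eq:minors}. We can always take $k=1$, and we then put $p_R=p\circ\gamma^{-1}$.

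Let $\Lambda$ be the quotient of $\Div'$ by the divisors $X$ with $X\sim0$ and $\mult(X)=0$. Transporting \eqref{eq:refl} and \eqref{eq:mult} by $\gamma$ shows that $\W_n$ acts on $\Lambda$, by
\begin{equation}\label{eq:action}
s_RX=X+p_R(X)\rho_R.
\end{equation}
Since $\mult(\rho_R)=[R]$, the $\rho_R$ form a basis of an invariant sublattice $V\subset\Lambda$. In particular $p_R$ depends only on $R$. Put $a_{RS}=-p_R(\rho_S)$, so that $s_R\rho_S=\rho_S-a_{RS}\rho_R$ and $a_{RR}=2$.

\begin{prop}\label{prop:cartan}
If $R\neq S$, then $a_{RS}\leq0$, and $a_{RS}=0$ implies $a_{SR}=0$.
\end{prop}

\begin{proof}
Let $w\in\W_n$. The functional $p_S\circ w^{-1}$ on $\Cl$ is nonzero, so it has a value $c\neq0$ on some exterior $X$. By \eqref{eq:action}, $ws_Sw^{-1}X=X+c\,w\rho_S$ in $\Lambda$. The left side is a single element of $\D$, and $\mult(X)=0$. So $c\cdot\mult(w\rho_S)$ has nonnegative coefficients. Thus no vector $w\rho_S$ has two coordinates of opposite signs.

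Applied to $s_R\rho_S$, this gives $a_{RS}\leq0$. If $a_{RS}=0$, then $s_Rs_S\rho_R=-\rho_R-a_{SR}\rho_S$, so $a_{SR}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coxeter}}
By Proposition \ref{prop:cartan}, $(a_{RS})$ is a generalized Cartan matrix. For such a matrix, the simple reflections of the root lattice $V$ are Coxeter generators of the group they generate. The product of two of them has order $m_{RS}=2,3,4,6$ or $\infty$, according as $a_{RS}a_{SR}$ is $0,1,2,3$ or at least $4$. This is \cite[Lemma 3.11 and Proposition 3.13]{Ka}, applied to finite principal submatrices.

The elements $s_R$ are exactly the $\M_n$-conjugates of $\q_{[1,2]}$, and they act on $V$ by distinct reflections. So they remain distinct in $\G_n$. It remains to show that if $R\neq S$ and $m=m_{RS}$ is finite, then $m\leq3$ and $g=s_Rs_S$ satisfies $g^m=1$ in $\G_n$.

Formula \eqref{eq:action} also holds in $\Cl$. It gives $g^mX\sim X+\alpha\rho_R+\beta\rho_S$, where $\alpha$ and $\beta$ are linear forms in $p_R(X)$ and $p_S(X)$. These forms vanish for $X=\rho_R$ and $X=\rho_S$. Since $4-a_{RS}a_{SR}\neq0$, they vanish identically. So $g^m$ acts trivially on $\Cl$.

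The element $g$ permutes the weights by a product of two transpositions, of some order $k\leq3$. By Lemma \ref{lem:faithful}, $g^{km}=1$. Now $g^k$ is a local isomorphism at a regular Toeplitz matrix. It is the identity on $N$ and fixes the diagonal entries, so its derivative at that point is unipotent. A holomorphic germ of finite order with unipotent derivative is the identity. Hence $g^k=1$, and $m$ divides $k$. As $m\geq2$, we conclude that $m=k\in\{2,3\}$ and $g^m=1$. \qed

\begin{proof}[Proof of Corollary \ref{cor:kernel}]
By Theorem \ref{thm:trivial} the kernel lies in $\widetilde\W_n$, which is generated by the involutions $s_R$. By Theorem \ref{thm:coxeter} it is normally generated by the elements $(s_Rs_S)^{m_{RS}}$ with $m_{RS}\in\{2,3\}$. Conjugating by $\M_n$, we may take $R=R_1$.
\end{proof}

\begin{ex}
Let $R=R_1$ and $S=R_2$. Then $p(H_S)=1$ by \eqref{eq:t1}. The valuation $s_SH_S$ is exterior, by the mirror image of \eqref{eq:t1}. It differs from $H'$, because $x_{32}$ vanishes along it and has a pole along $H'$. So $a_{RS}=-1$, and conjugating by $\q_{[1,3]}$ gives $a_{SR}=-1$. Hence $s_Rs_S=(t_2t_1)^2$ has order $3$, which is the relation $(t_1t_2)^6=1$ of \cite{BK}.
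\end{ex}

\end{document}
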